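# p-adic Slopes of a Hypergeometric System Associated to an Arbitrary Matrix

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $k$ be an algebraically closed field of characteristic zero and $D=k\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$. Fix an integer $d\times n$ matrix $A=(a_{ij})$ whose columns $a_1,\dots,a_n$ are nonzero and generate $\mathbf Z^d$. It need not be homogeneous or pointed. For $\beta\in k^d$, the GKZ system $\mathcal H_A(\beta)$ is the quotient of $D$ by the left ideal generated by
$$\partial^u-\partial^v\quad(Au=Av),\qquad \sum_j a_{ij}x_j\partial_j-\beta_i\quad(1\le i\le d).$$
For generic $\beta$, and for every $\beta$ if $d=1$, its rank is the normalized volume $\operatorname{vol}(A)$ of the convex hull of $0,a_1,\dots,a_n$ [Ad].

For the monomial curve $A=(1,a_2,\dots,a_n)$, $1<a_2<\dots<a_n$, Castro-Jiménez and Takayama [CT] proved that the only slope along $x_n=0$ is $a_{n-1}/(a_{n-1}-a_n)$. Schulze and Walther [SW1] found the slopes along coordinate subspaces for all pointed $A$. Gevrey solutions and multiplicities are studied in [Fe], [BF], [Ta], exponential factors in [IT], and binomial systems in [Hs].

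Suppose now that $k$ is a complete extension of $\mathbf Q_p$. Each $r\in\mathbf R^n$ defines a Gauss norm with $|x_j|=\omega p^{r_j}$, where $\omega=p^{-1/(p-1)}$. At the corresponding generic point there is a basis of solutions whose optimal polydiscs of convergence have radii $|x_j|p^{-\kappa_j}$. We call the vectors $\kappa$ the *slope vectors* at $r$. Up to sign, the classical slopes along $x_n=0$ are the nonzero limits of $\kappa_n/r_n$ as $r_n\to-\infty$. The theorem of [CT] thus describes one asymptotic direction of a function of $r$.

In this article we determine the whole function, for every matrix and every prime. Whenever the rank is $\operatorname{vol}(A)$, the slope vectors come from the solutions of finitely many explicit piecewise linear systems, and their multiplicities are given by Jacobians (Theorem 4.4). No integrality, non-resonance, non-Liouville or non-degeneracy condition is imposed. For the remaining $\beta$, the answer is an integral combination of the same formulas for the faces of $A$ (Theorem 4.5). For a monomial curve, everything is read from the corners of one convex function (Theorem 5.1).

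The closest $p$-adic work known to us is the construction of the GKZ $F$-isocrystal on the non-degenerate locus [FLWZ] (see also [LZ]), which corresponds to vanishing slopes at $r=0$. Radii of several classical equations are collected in [Ke2], and [Pu] gives an algorithm for a given ordinary equation. We do not treat norms other than Gauss norms, and the coefficients in Theorem 4.5 are given by local cohomology rather than by a closed formula.

The proof has three steps. (1) We replace $\beta$ by the generic point of a small polydisc, and decompose the system under the contiguity operators. (2) We identify the ranks of the summands with numbers of solutions of a polynomial system, and count these solutions. (3) We let the polydisc shrink.

The polynomial system is an analogue, modulo a high power of $p$, of the $p$-support [Ko]. The neighbourhoods of $\mathbf Z_p$ that we use are related to the spectra in [Az]. The count adapts the description of tropical linear spaces by bases [Ri]; compare [DFS].

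## 2 Slope vectors

From now on $k$ is a complete algebraically closed extension of $\mathbf Q_p$ with $|p|=1/p$, and $\log$ is taken to base $p$.

We first recall the theory in one variable. Let $K$ be a complete extension of $\mathbf Q_p$, and let $F$ be the completion of $K(y)$ for the Gauss norm with $|y|=\rho$. Let $V\ne0$ be a differential module of dimension $N$ over $F$, for $\partial=d/dy$. Its *slopes* are the numbers $\log(\rho|\partial|_{\mathrm{sp},U}/\omega)\ge0$, counted $\dim U$ times. Here $U$ runs over the Jordan–Hölder factors, and $|\cdot|_{\mathrm{sp}}$ is the spectral norm. We call $V$ *pure* if its slopes are all equal.

**Theorem 2.1** ([Ke1, Theorems 10.5.1, 10.6.2, 11.9.2], [KX, §§1.2–1.4]).

1. *$V$ is uniquely a direct sum of pure modules with distinct slopes.*
2. *If finitely many vectors $e_l$ span $V$, then $|\partial|_{\mathrm{sp},V}=\max(\omega/\rho,\ \limsup_m\max_l\|\partial^me_l\|^{1/m})$.*
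3. *Let $V$ be pure of slope $\kappa$ and $c\neq0$ a linear form on $V$. The largest $R\le\rho$ such that all series $\sum_m c(\partial^mv)Y^m/m!$, $v\in V$, converge for $|Y|<R$ is $\rho p^{-\kappa}$.*
4. *Let $e$ be a cyclic vector, with $\partial^Ne=\sum_{i<N}f_i\partial^ie$. As $\kappa$ runs over the slopes, the numbers $\max(\kappa,\frac1{p-1})$ are the numbers $\log(\max(1,\rho|z|)/\omega)$, where $z$ runs over the roots of $z^N=\sum f_iz^i$.*
5. *The Frobenius descendant of $V$ is $V$ viewed over the completion of $K(y^p)$, with the derivation $d/d(y^p)$. A slope $\kappa<\frac1{p-1}$ of $V$ contributes to it the slope $p\kappa$ and $p-1$ slopes $\frac p{p-1}$. A slope $\kappa\ge\frac1{p-1}$ contributes $p$ slopes $\kappa+1$.*

By (5), for $0<c\le\frac1{p-1}$, the slopes $>c$ of the descendant determine the slopes $>c/p$ of $V$. Hence the numbers in (4), taken for all iterated descendants, determine the slopes of $V$. In particular, enlarging $K$ does not change the slopes. We may therefore assume $|k^\times|=\mathbf R_{>0}$.

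For $r\in\mathbf R^n$, let $F_r$ be the completion of $k(x)$ for the Gauss norm with $|x_j|=\omega p^{r_j}$. Let $M$ be a holonomic $D$-module and $V=F_r\otimes_{k[x]}M$. Suppose that Theorem 2.1 applies to a derivation $\partial$ commuting with the $\partial_j$. Then the $\partial_j$ preserve its pure summands. Indeed, the component $U\to U'$ of $\partial_j$ between two different summands is $F_r$-linear and commutes with $\partial$, so it vanishes. Taking $\partial=\partial_1,\dots,\partial_n$ gives, as in [KX],
$$V=\bigoplus_{\kappa\in\mathbf R^n_{\ge0}}V(\kappa),\qquad V(\kappa)\text{ pure of slope }\kappa_j\text{ for }\partial_j .$$

**Definition 2.2** The multiset of *slope vectors* of $M$ at $r$ is $\operatorname{Sl}(M,r)=\sum_\kappa\dim V(\kappa)\,[\kappa]$.

It is additive in exact sequences. A nonzero linear form $c$ on $V(\kappa)$ defines the solution $v\mapsto\sum_u c(\partial^uv)Y^u/u!$. Since $\|\partial^u\|\le\prod\|\partial_j^{u_j}\|$, this solution converges for $|Y_j|<|x_j|p^{-\kappa_j}$. By (3), it converges on no larger polydisc inside $\{|Y_j|<|x_j|\}$.

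Fix $r_1,\dots,r_{n-1}$ and let $r_n\to-\infty$. The norm of a nonzero rational function is eventually a constant times $|x_n|^e$, where $e$ is its order along $x_n=0$. By (4), the quotients $\kappa_n/(-r_n)$ therefore tend to the slopes of the formal Newton polygon at the generic point of $x_n=0$, with their multiplicities.

We will use the Euler–Koszul presentation [MMW]. Let $S$ be a $\mathbf Z^d$-graded module over $k[\mathbf NA]\subset k[t_1^{\pm1},\dots,t_d^{\pm1}]$. On $k[x]\otimes S$, let $\partial_j$ act as $\partial/\partial x_j+t^{a_j}$. The $k[x]$-linear operators
$$\nabla_i(e)=(\gamma_i-\beta_i)e+\sum_ja_{ij}x_jt^{a_j}e\qquad(e\in S_\gamma)$$
commute with each other and with $D$. Their joint cokernel is $\mathcal H_A(\beta)$ for $S=k[\mathbf NA]$. For $S=k[\mathbf Z^d]$ we denote it by $\mathcal N_A(\beta)$; it depends only on $\beta$ modulo $\mathbf Z^d$. The next argument comes from [SW2].

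**Lemma 2.3** *There are a constant $C$ and finitely many nonzero integral linear forms $h$, nonnegative on $A$, such that $\mathcal H_A(\beta)\simeq\mathcal N_A(\beta)$ unless some $h(\beta)$ is an integer $\le C$. For every $\beta$, there is $\gamma\in\mathbf Z^d$ such that $\mathcal H_A(\beta+\gamma)$ is isomorphic to $\mathcal N_A(\beta)$ and has rank $\operatorname{vol}(A)$.*

*Proof:* Put $S=k[\mathbf NA]$ and $\alpha=\sum a_j$, so that $k[\mathbf Z^d]=\bigcup_m t^{-m\alpha}S$. The module $S/t^\alpha S$ has a finite graded filtration with quotients $t^\gamma k[\mathbf NG]$, where the $G$ are proper faces of $A$. For each of them choose $h\neq0$ nonnegative on $A$ and zero on $G$. On $k[x]\otimes t^{\gamma-m\alpha}k[\mathbf NG]$, the operator $h(\nabla)$ is the scalar $h(\gamma-m\alpha-\beta)$. If these scalars are nonzero for all $m\ge1$, the Koszul complex of $\nabla$ on $k[x]\otimes(k[\mathbf Z^d]/S)$ is exact. This proves the first assertion.

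The condition holds for $\beta+\gamma$ whenever $\gamma$ lies in a suitable translate of $\mathbf NA$. That set is Zariski dense, which gives the second assertion. ∎

**Proposition 2.4** *If $\mathcal H_A(\beta)$ has rank $\operatorname{vol}(A)$ and $(\beta^{(m)},r^{(m)})\to(\beta,r)$, then*
$$\operatorname{Sl}(\mathcal H_A(\beta^{(m)}),r^{(m)})\to\operatorname{Sl}(\mathcal H_A(\beta),r).$$

*Proof:* Let indeterminates $B_i$ act on $k(x)[\mathbf NA]$ as $\nabla_i+\beta_i$. The fibre of this $k(x)[B]$-module at $B=\beta'$ is $k(x)\otimes\mathcal H_A(\beta')$.

The module is finitely generated, by the usual argument ([Ad], [MMW]). For the order filtration, $B_i$ has the symbol $\sum a_{ij}x_j\xi_j$. The initial ideal of the toric ideal defines a cone consisting of finitely many torus orbits, and on an orbit of dimension $e$ the symbols impose $e$ conditions on $x$. So for generic $x$ their only common zero on the cone is $\xi=0$. By the hypothesis on the rank, the module is free near $B=\beta$.

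Take $z\in(k^\times)^n$, and put $\partial=\sum z_j\partial_j$ and $c_j=r_j-\log|z_j|$. Suppose that the $c_j$ are distinct and that $c_1$, say, is the smallest. For $r'$ near $r$, the norm of $F_{r'}$ is a Gauss norm in the coordinates $y=x_1/z_1$ and $x_j-z_jy$ $(j\geq2)$. In these coordinates $\partial=d/dy$.

For each iterated descendant, choose a cyclic vector over the rational function field at $B=\beta$, and lift it to the free module. The coefficients $f_i$ in Theorem 2.1(4) are rational in $(x,B)$, with denominators that are nonzero at $B=\beta$. Their norms are therefore continuous at $(\beta,r)$. It follows that the $\partial$-slopes of our sequence are bounded. The rule in (5) is continuous in $\kappa$, so the remark after Theorem 2.1 identifies every subsequential limit with the $\partial$-slopes at $(\beta,r)$.

Now choose $\log|z|$ outside a countable union of hyperplanes, so that for each of our modules and each slope vector, exactly one $z_j\partial_j$ has the largest spectral norm on $V(\kappa)$. The spectral norm is ultrametric on commuting operators. Hence, at $(\beta,r)$, every $\partial$-pure summand of $V(\kappa)$ has slope $c_1+\max_j(\kappa_j-c_j)$, and likewise along the sequence.

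Thus the slope vectors are bounded. Every subsequential limit gives the same multiset $\{\max_j(\kappa_j-c_j)\}$ as $\operatorname{Sl}(\mathcal H_A(\beta),r)$ for a dense set of $c$, hence for all $c$. The two multisets of vectors then have equally many elements $\le c$ for every $c\in\mathbf R^n$, so they coincide. ∎

## 3 Computing slopes by reducing to a polynomial system

Fix $\beta$, $r$, a number $0<\varepsilon\le1$, and a power $q$ of $p$ with $|q|<\varepsilon$. Let $b=(b_1,\dots,b_d)$ be indeterminates, and put $\beta^*=\beta+b$. Let $E$ be the completion of $k(b,x)$ for the Gauss norm with $|b_i|=\varepsilon$ and $|x_j|=\omega p^{r_j}$. By Lemma 2.3,
$$V:=E\otimes\mathcal H_A(\beta^*)=E[t^{\pm1}]\Big/\sum_i\nabla_iE[t^{\pm1}].$$
For $w\in\mathbf R^d$ we write
$$\ell_j(w)=r_j+a_j\cdot w,\qquad \ell(w)^+=(\max(0,\ell_j(w)))_{1\le j\le n}.$$

For $\gamma\in\mathbf Z^d$, let $\iota_\gamma$ be the automorphism $b\mapsto b-q\gamma$ of $E$. It satisfies $|\iota_\gamma g-g|\le(|q|/\varepsilon)|g|$. The operators
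$$T^\gamma(gt^\delta)=\iota_\gamma(g)\,t^{\delta+q\gamma}$$
commute with each other, with the $\nabla_i$ and with the $\partial_j$. So they act on $V$.

**Proposition 3.1** *There is a decomposition $V=\bigoplus_{w\in\mathbf R^d}V_w$ into $T$-stable differential submodules such that*
$$C^{-1}p^{q\gamma\cdot w}\|v\|\le\|T^\gamma v\|\le Cp^{q\gamma\cdot w}\|v\|\qquad(v\in V_w,\ \gamma\in\mathbf Z^d).\tag{3.1}$$
*All slope vectors of $V_w$ are equal to $\ell(w)^+$.*

*Proof:* We use the slope decomposition of difference modules [Ke1, §14.4]. Let $T$ be a bijective map of a finite dimensional space over a complete field, semilinear for an isometric automorphism. Then the space is a direct sum of $T$-stable subspaces, on each of which $T$ multiplies a suitable norm by a constant $c$. The summand for $c$ consists of the $v$ with $\sup_{m\in\mathbf Z}c^{-m}\|T^mv\|<\infty$. It is therefore preserved by every bounded additive operator commuting with $T$. Applying this to $d$ generators of $\mathbf Z^d$ gives the decomposition.

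Let $e_\gamma$ be the image of $t^\gamma$ in $V_w$. Then $\partial_je_\gamma=e_{\gamma+a_j}$, and (3.1) gives
$$\|e_\gamma\|\le Cp^{\gamma\cdot w}.\tag{3.2}$$
Choose a finite set $\Delta$ such that the $e_\gamma$, $\gamma\in\Delta$, span $V_w$. Let $U=V_w(\kappa)$ be nonzero, and take $0\ne v\in U$. By (3.1), we can write $T^{-ma_j}v=\sum_{\gamma\in\Delta}g_\gamma e_\gamma$ with $|g_\gamma|\le Cp^{-qma_j\cdot w}$. Apply $T^{ma_j}$ and project to $U$. We find that the projection of some $\partial_j^{qm}e_\gamma$, $\gamma\in\Delta$, has norm at least a positive constant times $p^{qma_j\cdot w}$.

With (3.2) and Theorem 2.1(2), this gives $|\partial_j|_{\mathrm{sp},U}=\max(p^{-r_j},p^{a_j\cdot w})$. Hence $\kappa=\ell(w)^+$. ∎

It remains to find $\dim V_w$. Put $Z=\{0,\dots,q-1\}$, $\delta(s)=\min_{z\in Z}|s-z|$ and $[s]_\alpha=s(s-1)\cdots(s-\alpha+1)$. With $dz$ the Haar probability measure, define
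$$\lambda(R)=\frac1{p-1}+\int_{\mathbf Z_p}\log\max(R,|z|)\,dz,\qquad \lambda_q(R)=\frac1{p-1}+\frac1q\sum_{z\in Z}\log\max(R,|z|).$$
Then $\lambda$ is an increasing homeomorphism of $[0,\infty)$, and $\lambda_q$ is one from $(0,\infty)$ onto $\mathbf R$. They agree for $R\ge|q|$. For $s\notin Z$ we have
$$|[s]_q|=\big(\omega p^{\lambda_q(\delta(s))}\big)^q.\tag{3.3}$$

We need two lemmas. The first is a form of Amice's theorem [Am].

**Lemma 3.2** *Let $R\ge|q|$, and let $\|\cdot\|$ be the supremum norm on $\{\delta(s)\le R\}$. There is $C$ such that every polynomial $h=\sum h_\alpha[s]_\alpha$ satisfies $|h_\alpha|(\omega p^{\lambda(R)})^\alpha\le C\|h\|$ for all $\alpha$.*

*Proof:* Put $\alpha!_R=\prod_{i=1}^\alpha\max(R,|i|)$. By periodicity modulo $q$, it agrees with $(\omega p^{\lambda(R)})^\alpha$ up to factors bounded above and below.

Any $\alpha$ consecutive integers contain at least $\lfloor\alpha/p^e\rfloor$ multiples of $p^e$, so the product of $\max(R,|i|)$ over them is at most $\alpha!_R$. Hence $\|[s]_\alpha\|\le\alpha!_R$ and $\alpha!_R\le i!_R\,(\alpha-i)!_R$.

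Let $\alpha=\deg h$. Choose $z_0,\dots,z_\alpha$ with $|z_i-i|\le R$ and $|z_i-z_l|=\max(R,|i-l|)$ for $i\neq l$. Lagrange interpolation at these points gives $|h_\alpha|\,\alpha!_R\le\|h\|$. Subtract $h_\alpha[s]_\alpha$ and use induction on the degree. ∎

**Lemma 3.3** *Let $\mathfrak o$ be the valuation ring of a complete valued field, and $\varpi\in\mathfrak o$ with $0<|\varpi|<1$. Let $\mathcal S\supset\mathfrak o$ be a $\varpi$-adically complete ring in which $\varpi$ is a central non-zero-divisor. Assume that $\mathcal S/\varpi$ is commutative and smooth of pure relative dimension $e$ over $\mathfrak o/\varpi$. Suppose that $f_1,\dots,f_e\in\mathcal S$ commute and define a finite scheme of degree $\mu$ over the residue field. Then $\mathcal S/\sum\mathcal Sf_i$ is a free left $\mathfrak o$-module of rank $\mu$.*

*Proof:* Over the residue field, the $f_i$ form a regular sequence at each of their common zeros. By [EGA, 11.3.8], the same holds in $\mathcal S/\varpi$, and the quotient is flat over $\mathfrak o/\varpi$. The quotient is finite, because the maximal ideal of $\mathfrak o/\varpi$ is nil. So it is free of rank $\mu$.

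Lifting a basis gives a map from $\mathfrak o^\mu$ to the Koszul complex of the right multiplications by the $f_i$ on $\mathcal S$. The cone of this map is complete, torsion free and exact modulo $\varpi$. Hence it is exact. ∎

Put $X_j=x_j^q$, and let $E'$ be the closure of $k(b,X)$ in $E$. Consider the system
$$As=\beta^*,\qquad [s_j]_q=X_j\tau^{a_j}\quad(1\le j\le n),\tag{3.4}$$
in the unknowns $s_1,\dots,s_n$ and nonzero $\tau_1,\dots,\tau_d$, over an algebraic closure of $E'$.

**Theorem 3.4** *The number of solutions of (3.4) with $\log|\tau|=qw$, counted with multiplicity, is $q^{n-d}\dim_EV_w$.*

*Proof:* **Step 1: a presentation.** We have $E=\bigoplus_{\alpha\in Z^n}E'x^\alpha$. Give $E'x^\alpha t^\gamma$ the degree $A\alpha-\gamma\in(\mathbf Z/q)^d$. This grading is preserved by $\nabla$ and $T$, so it passes to $V$ and to each $V_w$. Multiplication by monomials in $x$ permutes the graded pieces transitively. The part of degree zero therefore satisfies
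$$\dim_{E'}V_w^0=q^{n-d}\dim_EV_w.$$

Let $\mathcal R$ be the skew polynomial ring over $E'$ in mutually commuting variables $s_j,\tau_i^{\pm1}$, with
$$s_jg=gs_j+\theta_j(g),\qquad\tau^\gamma g=\iota_\gamma(g)\tau^\gamma\qquad(g\in E').$$
Here $\theta_j=x_j\,\partial/\partial x_j$, which equals $qX_j\,\partial/\partial X_j$ on $E'$. Put
$$P_j=[s_j]_q-X_j\tau^{a_j},\qquad Q_i=(As)_i-\beta_i^*.$$
These $n+d$ elements commute. Indeed, moving $X_j\tau^{a_j}$ to the left past $As$ or past $\beta^*$ adds the same vector $qa_j$.

The ring $\mathcal R$ acts on $W=E[t^{\pm1}]^0$ by $s_j\mapsto x_j\partial_j$ and $\tau^\gamma\mapsto T^\gamma$. With $[s]_\alpha=\prod_j[s_j]_{\alpha_j}$, we have
$$[s]_\alpha\tau^\gamma\cdot1=x^\alpha t^{A\alpha+q\gamma}\qquad(\alpha\in\mathbf N^n).\tag{3.5}$$
In particular $P_j\cdot1=0$. By induction on the degree in $s$, the elements $[s]_\alpha\tau^\gamma$ with $\alpha\in Z^n$ span $\mathcal R/\sum\mathcal RP_j$. By (3.5), they map to an $E'$-basis of $W$. So $W=\mathcal R/\sum\mathcal RP_j$. Since $Q_i\cdot1=\nabla_i(1)$ and $\nabla_i$ is $\mathcal R$-linear, we obtain
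$$V^0=\mathcal R/\mathcal R(P,Q).$$

**Step 2: completion.** Put $\delta_j=\lambda_q^{-1}(\ell_j(w))$ and $R_j=\max(\varepsilon,\delta_j)$. Define
$$\Omega^+=\{s:\delta(s_j)\le R_j\ \forall j\},\qquad\Omega=\{s\in\Omega^+:|As-\beta|\le\varepsilon\},\qquad \mathbf T=\{\tau:\log|\tau|=qw\}.$$
By (3.3), the solutions that we count are exactly the solutions in $\Omega\times\mathbf T$.

The Weierstrass domain $\Omega$ is a finite, possibly empty, union of cosets of the lattice
$$\Omega_0=\{s:|s_j|\le R_j\ \forall j,\ |As|\le\varepsilon\}.$$
Each coset is a unit polydisc in suitable affine coordinates. Moreover, $\Omega_0$ contains the polydisc of radius $\varepsilon$.

Let $\widehat{\mathcal R}=E'\widehat\otimes_k\mathcal O(\Omega\times\mathbf T)$, where the second factor carries the supremum norm. In $\mathcal R$ we have
$$\tau^\gamma h(s)\,g=\sum_{u\in\mathbf N^n}\iota_\gamma(\theta^ug)\,\frac{\partial_s^uh}{u!}\,\tau^\gamma .$$
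Here $|\theta^ug|\le|q|^{|u|}|g|$, and $\|\partial_s^uh/u!\|\le\varepsilon^{-|u|}\|h\|$ on $\Omega$. So the product of $\mathcal R$ extends to $\widehat{\mathcal R}$. On the unit ball it agrees with the commutative product modulo an element $\varpi\in k$ with $|\varpi|=|q|/\varepsilon<1$.

Divide $P_j$ by a scalar in $k$ of norm $(\omega p^{\lambda(R_j)})^q$, and $Q_i$ by one of norm $\varepsilon$. We claim that their reductions define a finite scheme. Let $\tilde k$ be the residue field of $k$, and $J=\{j:\delta_j<\varepsilon\}$.

On each coset, the $s_j$ with $j\in J$, translated and rescaled, are part of a coordinate system. For $j\in J$, the reduction of $P_j$ is a nonzero polynomial in that coordinate alone. These equations define a scheme $Y$ over $\tilde k$ of dimension at most $n+d-|J|$. The other $n+d-|J|$ equations equate functions on $Y$, defined over $\tilde k$, with the reductions of the rescaled $X_j$ $(j\notin J)$ and $b_i$. These reductions are algebraically independent over $\tilde k$. Our scheme is thus obtained from the generic fibre of a map $Y\to\mathbf A^{n+d-|J|}$, and it is finite.

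Let $\mu$ be its degree, and apply Lemma 3.3 to both products. We find that the number of solutions is $\mu$, and that $\widehat V=\widehat{\mathcal R}/\widehat{\mathcal R}(P,Q)$ is a normed $E'$-space of dimension $\mu$.

**Step 3: comparison.** The map $V^0\to\widehat V$ has dense image, so it is surjective. On $\widehat V$, each $\tau^\gamma$ multiplies norms by $p^{q\gamma\cdot w}$. By (3.1), the map kills $V^0_{w'}$ for $w'\ne w$. Hence $\mu\le\dim_{E'}V_w^0$.

Conversely, for $h\in k[s]$ let $\Phi(h)$ be the image of $h(s)\cdot1$ in $V_w^0$. By (3.2) and (3.5),
$$\|\Phi([s]_\alpha)\|\le C\prod_j(\omega p^{\ell_j(w)})^{\alpha_j}\le C\prod_j(\omega p^{\lambda(R_j)})^{\alpha_j}.$$
Lemma 3.2, applied in each variable, shows that $\Phi$ extends continuously to $\mathcal O(\Omega^+)$.

We also have $\Phi((As-\beta)_ih)=b_i\Phi(h)$. So $hY^u\mapsto b^u\Phi(h)$ extends $\Phi$ continuously to
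$$\mathcal O(\Omega)=\mathcal O(\Omega^+)\langle Y/\varepsilon\rangle/(Y-As+\beta).$$
By (3.1), the surjection $\mathcal R\to V_w^0$ then extends continuously to $\widehat{\mathcal R}$. It vanishes on $\widehat{\mathcal R}(P,Q)$ by density. Hence $\dim_{E'}V_w^0\le\mu$. This also covers the case $\Omega=\emptyset$, where both sides are zero. ∎

## 4 Computing slopes of $\mathcal H_A(\beta)$

The formula uses two functions:
$$\nu(v)=\lambda(\operatorname{dist}(v,\mathbf Z_p))\quad(v\in k),\qquad\Lambda(y)=\max(y/p,\ y-1)\quad(y\in\mathbf R).$$
The second is an increasing homeomorphism of $\mathbf R$, so its iterates $\Lambda^e$ are defined for all $e\in\mathbf Z$. We have $\lambda(R)=\log R+\frac1{p-1}$ for $R\ge1$. Splitting the integral over $p\mathbf Z_p$ and $\mathbf Z_p^\times$ gives $\lambda(R/p)=\Lambda(\lambda(R))$. Hence
$$\lambda(|c|R)=\Lambda^{\operatorname{ord}_pc}(\lambda(R))\qquad(c\in\mathbf Q^\times).\tag{4.1}$$

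A *basis* is a set $\sigma$ of $d$ indices with $\det A_\sigma\ne0$. For $i\notin\sigma$, write $a_i=\sum_{j\in\sigma}c_{ji}a_j$. The *exponents* of $\sigma$ are the $|\det A_\sigma|$ classes
$$v\in A_\sigma^{-1}(\beta+\mathbf Z^d)/\mathbf Z^\sigma .$$
To $(\sigma,v)$ we attach $d$ equations in $w\in\mathbf R^d$:
$$\ell_j(w)=\psi_j(w):=\max\Big(\nu(v_j),\ \max_{i\notin\sigma,\ c_{ji}\ne0}\Lambda^{\operatorname{ord}_pc_{ji}}\big(\ell_i(w)\big)\Big)\qquad(j\in\sigma).\tag{4.2}$$

**Definition 4.1** The pair $(\beta,r)$ is *regular* if the following hold at every solution $w$ of every system (4.2). Each maximum is attained by a single term, each $\Lambda^{\operatorname{ord}_pc_{ji}}$ is affine near $\ell_i(w)$, and
$$J_{\sigma,v}(w)=\Big|\det\Big(\frac{\partial(\ell_j-\psi_j)}{\partial w}\Big)_{j\in\sigma}\Big|\ne0.$$
A solution is *admissible* if, for each $j\in\sigma$, no term with index $i>j$ attains the maximum. For regular $(\beta,r)$ we put
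$$\Sigma_A(\beta,r)=\sum_{\sigma}\ \sum_{v}\ \sum_{w\text{ admissible}}\frac{J_{\sigma,v}(w)}{|\det A_\sigma|}\,\big[\ell(w)^+\big].$$
Absolute values of determinants are always the real ones.

**Lemma 4.2** *For fixed $\beta$, the pair $(\beta,r)$ is regular when $r$ lies outside a finite union of hyperplanes. On the set of regular pairs, $\Sigma_A$ is a finite sum and is continuous.*

*Proof:* Regard $\psi$ as a function of $y=(\ell_i)_{i\notin\sigma}$. The solutions of (4.2) correspond to the preimages of $r$ under
$$\mathbf R^{n-d}\to\mathbf R^n/A^T\mathbf R^d,\qquad y\mapsto(\psi(y),y).$$
This is a map between spaces of equal dimension, with finitely many affine pieces. Ties and corners lie on finitely many hyperplanes, and $J_{\sigma,v}$ vanishes exactly on the pieces of lower rank. This proves the first assertion.

At a regular pair, each solution solves a linear system whose matrix belongs to a fixed finite list of invertible matrices. So the solutions are finite in number, and they remain bounded along a convergent sequence of regular pairs. Their limits are solutions for the limit pair. If that pair is regular, then near each of its solutions the nearby systems are affine, with the same matrix and the same maximal terms. Continuity follows. ∎

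Return to the setting of Section 3. Take $q$ so large that, in addition, $|qc_{ji}|<\varepsilon$ for all bases. Let $\Gamma\supset\mathbf Q$ be the countable $\mathbf Q$-vector space spanned by $\log|\mathbf Q(\beta^*)^\times|$.

**Proposition 4.3** *If $(\beta^*,r)$ is regular and $r_1,\dots,r_n$ are $\mathbf Q$-linearly independent modulo $\Gamma$, then $\operatorname{Sl}(\mathcal H_A(\beta^*),r)=\Sigma_A(\beta^*,r)$.*

*Proof:* Fix $w$ and put $\delta_j=\lambda_q^{-1}(\ell_j(w))$. We count the solutions of (3.4) with $\log|\tau|=qw$. By (3.3), they satisfy $\delta(s_j)=\delta_j$.

There is a unique basis $\sigma$ such that
$$|c_{ji}|\delta_i\le\delta_j\quad(j\in\sigma,\ i\notin\sigma),\qquad\text{with strict inequality when }i>j.\tag{4.3}$$
To see this, put $\delta_j'=\eta^j\delta_j$ with $\eta>1$ close to $1$. Then (4.3) says that $|c_{ji}|\delta'_i<\delta'_j$ for all $i,j$. A basis maximizing $p^{-\operatorname{ord}_p\det A_\sigma}\prod_{j\in\sigma}\delta'_j$ has this property. Conversely, expanding the minors of $(c_{ji})$ shows that a basis with this property is the unique maximizer.

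For $z=(z_i)_{i\notin\sigma}\in Z^{n-d}$, put $y_i=s_i-z_i$ and $v=v(z)=A_\sigma^{-1}(\beta^*-\sum z_ia_i)$. The equation $As=\beta^*$ becomes
$$s_j=v_j-\sum_{i\notin\sigma}c_{ji}y_i\qquad(j\in\sigma).$$
Let $n(z)$ be the number of solutions on the polycircle $|y_i|=\delta_i$, $\log|\tau|=qw$. Put $N(R)=\#\{z'\in Z:|z'|\le R\}$. Each solution is counted for exactly $\prod_{i\notin\sigma}N(\delta_i)$ values of $z$.

Suppose $n(z)>0$. By (4.3), each $\delta_j$ with $j\in\sigma$ is one of the numbers $\delta(v_j)$, $|c_{ji}|\delta_i$. This forces the $\log\delta_i$, $i\notin\sigma$, to be independent modulo $\Gamma$. Indeed, $\ell_j(w)\in\mathbf Q\log\delta_j+\mathbf Q$, while the numbers $u\cdot\ell(w)=u\cdot r$, for integral $u\in\ker A$, span a space of dimension $n-d$ modulo $\Gamma$. Consequently each factor $s_j-z'$, $z'\in Z$, has a single dominant term on the polycircle, and
$$\delta_j=\max\big(\delta(v_j),\ \max_i|c_{ji}|\delta_i\big)\qquad(j\in\sigma).\tag{4.4}$$

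We compare (4.4) with (4.2). Each row of $A_\sigma^{-1}$ has $p$-adic norm at least $1$, so $\delta(v_j)=\operatorname{dist}(v_j,\mathbf Z_p)\ge\varepsilon$. A term with $\delta_i<|q|$ or $|c_{ji}|\delta_i<|q|$ attains neither maximum, by the choice of $q$. On the other terms $\lambda_q=\lambda$, and (4.1) applies. Thus, for any basis, (4.3) and (4.4) together say exactly that $w$ is admissible for $(\sigma,v)$.

Conversely, suppose that $w$ is admissible for $(\sigma,v(z))$. The independence above again holds, and $|[s_j]_q|=|X_j\tau^{a_j}|$ on the polycircle. The dominant monomials are as follows:

- for $i\notin\sigma$, that of $[s_i]_q$ is $y_i^{N(\delta_i)}$;
- for $j\in\sigma$, that of $[s_j]_q$ is $y_i^{N(\delta_j)}$ if the index $i$ attains the maximum in (4.4), and $1$ if $\delta(v_j)$ does.

So the reduction of (3.4) is a binomial system on a torus of dimension $n$. Its degree is the absolute determinant of the matrix of exponents.

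We have $d\lambda_q/d\log R=N(R)/q$. Hence $\partial\psi_j/\partial\ell_i=N(\delta_j)/N(\delta_i)$ when $i$ attains the maximum. Eliminating the columns of the $y_i$ from the determinant and applying Lemma 3.3, we get
$$n(z)=J_{\sigma,v(z)}(w)\prod_{i\notin\sigma}N(\delta_i).$$
The total number of solutions is therefore the sum of $J_{\sigma,v(z)}(w)$ over those $z$ for which $w$ is admissible.

Admissibility and the Jacobian depend only on $v$ modulo $\mathbf Z_p^\sigma$. Since $\mathbf ZA=\mathbf Z^d$ and $qc_{ji}\in\mathbf Z_p$, the $q^{n-d}$ vectors $v(z)$ are equidistributed in $A_\sigma^{-1}(\beta^*+\mathbf Z_p^d)/\mathbf Z_p^\sigma$. So are the exponents of $\sigma$. Theorem 3.4 now gives
$$\dim V_w=\sum_{v:\ w\text{ admissible}}\frac{J_{\sigma,v}(w)}{|\det A_\sigma|},$$
and Proposition 3.1 finishes the proof. ∎

We arrive at the main result.

**Theorem 4.4** *Let $p$ be any prime, and let $\beta\in k^d$ be such that $\mathcal H_A(\beta)$ has rank $\operatorname{vol}(A)$. If $(\beta,r)$ is regular, then*
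$$\operatorname{Sl}(\mathcal H_A(\beta),r)=\Sigma_A(\beta,r).$$
*The function $\Sigma_A(\beta,\cdot)$ extends continuously to $\mathbf R^n$, and the equality then holds for every $r$.*

*Proof:* Let $(\beta,r)$ be regular. Adjoin to $k$ indeterminates $b_1,\dots,b_d$ of Gauss norm $1$, and put $\beta^{(m)}=\beta+p^mb$. This is a parameter $\beta^*$ with $\varepsilon=p^{-m}$. Choose $r^{(m)}\to r$ satisfying the hypotheses of Proposition 4.3 for $\beta^{(m)}$; only countably many hyperplanes have to be avoided.

The equality holds at each $(\beta^{(m)},r^{(m)})$. It passes to the limit by Proposition 2.4 and Lemma 4.2, applied over the enlarged field. Proposition 2.4 also gives the last assertion. ∎

The sum $\Sigma_A(\beta,r)$ depends only on $\beta$ modulo $\mathbf Z^d$. By Lemma 2.3, it is therefore defined for all $\beta$ and $r$, and
$$\operatorname{Sl}(\mathcal N_A(\beta),r)=\Sigma_A(\beta,r).\tag{4.5}$$

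For a face $G$ of $A$ and $\chi\in kG$, form $\Sigma_G(\chi,r)$ in the lattice $\mathbf ZG$, and complete its vectors by zeros in the positions $j\notin G$. Likewise, regard $\mathcal N_G(\chi)$ as a $D$-module that is constant in the other variables. We put $\Sigma_\emptyset=[0]$.

**Theorem 4.5** *For every $\beta\in k^d$ there are finitely many pairs $(G,\chi)$, with $\chi\in(\beta+\mathbf Z^d)\cap kG$, and integers $n_{G,\chi}$ such that*
$$\operatorname{Sl}(\mathcal H_A(\beta),r)=\sum n_{G,\chi}\,\Sigma_G(\chi,r)\qquad(r\in\mathbf R^n).$$
*These integers depend neither on $r$ nor on the absolute value of $k$.*

*Proof:* View $M=\mathcal H_A(\beta)$ as a holonomic module on $\operatorname{Spec}k[\partial]$. Its support lies in the union of the orbits $O_G=\operatorname{Spec}k[\mathbf ZG]$. In the Grothendieck group of holonomic modules,
$$[M]=\sum_G\sum_l(-1)^l[H^l_{O_G}(M)].$$
Here $H^l_{O_G}$ is local cohomology along $\overline{O_G}$, followed by inversion of the $\partial_j$ with $j\in G$.

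These modules are graded by $\deg\partial_j=a_j=-\deg x_j$, and the Euler operators act in degree $\gamma$ as $\beta-\gamma$. By Kashiwara's equivalence, $H^l_{O_G}(M)$ is the direct image of the module of its elements killed by the ideal of $O_G$. The latter is a graded $k[\mathbf ZG]$-module, so it has a homogeneous basis. A basis element of degree $\gamma$ gives a direct summand $\mathcal N_G(\beta-\gamma)$ of $H^l_{O_G}(M)$.

Let $n_{G,\chi}$ be the alternating sum over $l$ of the multiplicities of $\mathcal N_G(\chi)$. The formula follows from additivity and (4.5). ∎

**Example 4.6** Take $A=\begin{pmatrix}1&1&1\\0&1&2\end{pmatrix}$, $\beta=0$ and $p=2$. Suppose that $u=r_1-2r_2+r_3$ lies in $(0,2)$. The basis $\{1,3\}$ with $v=0$ gives $\ell=(0,-u/2,0)$. The basis $\{2,3\}$ gives $\ell=(u,u/2,u)$. Both have weight $1$, so the slope vectors are $(0,0,0)$ and $(u,u/2,u)$. This system is regular holonomic and has no classical slope.

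## 5 Monomial curves

Let $d=1$, and put $e_j=\operatorname{ord}_pa_j$. The rank is $\operatorname{vol}(A)$ for every $\beta$, and the formula takes a simpler form.

**Theorem 5.1** *Let $\beta\in k$ and $r\in\mathbf R^n$ be arbitrary, and consider the convex function*
$$g(w)=\max\Big(\nu(\beta),\ \max_{1\le j\le n}\ \max_{0\le i\le e_j}\frac{a_jw+r_j-e_j+i}{p^i}\Big).$$
*The slope vectors of $\mathcal H_A(\beta)$ at $r$ are the vectors $\ell(w)^+$, where $w$ runs over the corners of $g$. Each corner counts with multiplicity $g'(w+)-g'(w-)$.*

*Proof:* Both sides are continuous in $r$, so we may take $r$ generic. Put $g_j=\Lambda^{e_j}\circ\ell_j$. Then $g=\max(\nu(\beta),g_1,\dots,g_n)$.

Take $\sigma=\{j\}$ and $v=(\beta+\gamma)/a_j$. Applying $\Lambda^{e_j}$ turns (4.2) into
$$g_j(w)=\max\big(\eta_v,\ \max_{i\ne j}g_i(w)\big),\qquad\eta_v=\lambda\big(\operatorname{dist}(\beta+\gamma,\ p^{e_j}\mathbf Z_p)\big).$$
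Let $\pi_j(y)$ be the proportion of exponents with $\eta_v\le y$. It is zero for $y<\nu(\beta)$.

Let $m(R)$ be the measure of $\{z\in\mathbf Z_p:|z|\le R\}$. For $y=\lambda(R)\ge\nu(\beta)$ we have $\pi_j(y)=\max(m(R),p^{-e_j})$. Since $d\lambda/d\log R=m(R)$, formula (4.1) shows that this is also the right derivative of $\Lambda^{e_j}$ at $\Lambda^{-e_j}(y)$. So, away from its corners, $\max(\nu(\beta),g_j)$ has the derivative $a_j\pi_j(g_j)$.

There are two kinds of admissible solutions. If $g_j(w)=\eta_v$ exceeds the other $g_i(w)$, the total weight is the real absolute value of $a_j$ times the jump of $\pi_j$ at $\eta_v$. If $g_j$ crosses $g_i$ on the graph of $g$, with $i<j$, only the basis $\{j\}$ contributes, and the total weight is
$$\pi_j\,|a_j-a_i\pi_i/\pi_j|=|g_j'-g_i'|$$
in the real absolute value. In both cases the weight is the jump of $g'$. For generic $r$, these are all the corners of $g$. ∎

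**Corollary 5.2** *Let $n\ge2$, $0<a_1<\dots<a_n$, and $r=(0,\dots,0,-u)$ with $u>0$.*

1. *For every $\beta$ and all large $u$, the nonzero slopes for $\partial_n$ are $a_n-a_{n-1}$ copies of*
$$\frac{a_{n-1}}{a_n-a_{n-1}}\,u+\frac{a_n(e_n-e_{n-1})}{a_n-a_{n-1}}.$$
2. *If $\beta\in\mathbf Z_p$ and $p\nmid a_{n-1}a_n$, this holds for all $u>0$.*
3. *If $\beta\in\mathbf Z_p$, $p\nmid a_n$ and $u$ is small, the nonzero slopes for $\partial_n$ are $a_n-a'$ copies of $a'u/(a_n-a')$, where $a'=\max_{j<n}a_j/p^{e_j}$.*

*Proof:* For large $u$, the last corner of $g$ is the crossing of $a_nw-u-e_n$ and $a_{n-1}w-e_{n-1}$. The other corners stay bounded, so $\ell_n<0$ at them. This proves (1). In case (2), $g=\max(0,a_{n-1}w,a_nw-u)$. In case (3), $g=\max(0,a'w,a_nw-u)$. ∎

For a complex parameter $\beta$, embed $\mathbf Q(\beta)$ in $k$, divide the slope in (1) by $u$, and let $u\to\infty$. We obtain the classical slope $a_{n-1}/(a_n-a_{n-1})$ at the generic point of $x_n=0$, with multiplicity $a_n-a_{n-1}$. The slopes there agree with those at the origin ([Fe], [CFKT, Remark 1]). Up to the sign convention, this limit is the theorem of [CT].

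**Example 5.3** The system $A=(1,3,7)$, $\beta=-30$ was examined in [CT], where its slope is found to be $-3/4$. At $r=(0,0,-u)$, Theorem 5.1 gives the following slopes for $\partial_3$. Those not listed are zero.

| prime | range | slopes |
|---|---|---|
| $p\ne3,7$ | $u\ge0$ | $3u/4$ four times |
| $p=7$ | $u\ge0$ | $(3u+7)/4$ four times |
| $p=3$ | $0\le u\le3$ | $u/6$ six times |
| $p=3$ | $u\ge3$ | $(3u-7)/4$ four times, $\max(0,7/2-u)$ twice |
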